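\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\pparagraph}[1]{\vspace{0.07in}\noindent\emph{#1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\present}{\textsc{Present}}
\newcommand{\absent}{\textsc{Absent}}
\newcommand{\miss}{\mathrm{miss}}

\title{Long Keys, Adaptive Fingerprints,\\ and the Failure Probability of Hash Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hash table stores $n$ keys in $O(n)$ words and aims to finish every operation in constant time. It \defn{fails} when an operation takes longer.

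For keys of $O(\log n)$ bits, Kuszmaul (FOCS 2022) reduced the failure probability to $\exp(-n^{1-\eps})$. He conjectured that no subpolynomial failure probability is possible when keys and words have $w=\omega(\log n)$ bits.

We disprove this conjecture and determine the right answer, which is $2^{-w^{\Theta(1)}}$.

For every constant $C$ and every word length, we give a constant-time, linear-space hash table on the word RAM that fails with probability at most $2^{-w^C}$. Like the broom filter of Bender et al., it lengthens fingerprints when they collide. Conversely, for $\omega(\log n)\le w\le n^{o(1)}$, every constant-time dictionary that uses polynomial space fails with probability at least $2^{-w^{O(1)}}$. The lower bound holds in the cell-probe model, even with free access to fully random hash functions.
\end{abstract}

\section{Introduction}

A dictionary maintains a set of keys under insertions, deletions, and lookups. A randomized dictionary, or hash table, can hold $n$ keys of $w$ bits in $O(n)$ words of $w$ bits and perform each operation in constant time with probability $1-1/\poly(n)$~\cite{DM90}.

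Some chance of failure is unavoidable. Yingchareonthawornchai and Zuzic~\cite{YZ26} recently proved that no deterministic dictionary has constant time and linear space, unless keys have at most $\log n+O(\log\log n)$ bits or at least $n^{\Omega(1)}$ bits. The question is how small this chance can be.

\pparagraph{Failure guarantees.}
Goodrich et al.~\cite{GHMT12} and Bender et al.~\cite{Iceberg} obtained subpolynomial failure probabilities by assuming fully random hash functions. The standard constant-time simulations of such functions themselves fail with probability $1/\poly(n)$. For $w=\Theta(\log n)$, Kuszmaul~\cite{Kus22} removed the assumption and reached failure probability $n^{-n^{1-\eps}}$.

\pparagraph{Long keys.}
Kuszmaul's table is a trie whose depth grows with $w/\log n$. The usual way to handle longer keys is to hash them to $O(\log n)$-bit fingerprints, and this step brings back the $1/\poly(n)$ term.

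Kuszmaul conjectured that the loss is inherent for $w=\omega(\log n)$~\cite[Section~4]{Kus22}. His conjecture has two parts. First, no constant-time family of hash functions into $[\poly(n)]$ keeps all loads polylogarithmic with probability $1-n^{-\omega(1)}$. Second, no hash table has subpolynomial failure probability.

We show that both parts are false. We also find the optimal failure probability for long keys. Throughout the range $\omega(\log n)\le w\le n^{o(1)}$, it is $2^{-w^{\Theta(1)}}$.

\pparagraph{Adaptive fingerprints.}
A fingerprint function that is fixed in advance cannot be this reliable. A constant-time function reads only $O(w)$ bits of its seed for each key. An adversary can guess those bits and then choose keys that all collide.

We get around this with the main idea of the \emph{broom filter} of Bender, Farach-Colton, Goswami, Johnson, McCauley, and Singh~\cite{Broom}. That structure treats a collision as feedback and repairs it by extending the fingerprint involved. Its purpose is to stop false positives from recurring. We use extensions to stop one lucky guess from breaking a hash table.

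Two changes are needed. The broom filter takes its extensions from the same hash function as the original fingerprint, so one guess reveals them all. We take them from many independent sources, which forces the adversary to make $\poly(w)$ correct guesses. A lookup may then face a long chain of extensions, each determined by the previous one. We design the extensions so that such a chain can be skipped in constant time. We call the resulting structure a \defn{mending table}.

\pparagraph{The limit of adaptivity.}
Our lower bound shows that $\poly(w)$ well-chosen keys defeat any constant-time dictionary once its random bits are fixed. An oblivious adversary can guess these keys. So there is a sharp drop in reliability just above $w=\Theta(\log n)$, although it is smaller than the conjectured one. At $w=\log n\log\log n$, for example, the optimal failure probability is $\exp(-(\log n)^{\Theta(1)})$.

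\section{Preliminaries}

Keys are $w$-bit strings, and logarithms are base $2$.

\begin{definition}
A dictionary with \defn{time bound} $t$ \defn{fails} on a sequence of operations if some operation takes more than $t$ steps or returns a wrong answer. Its \defn{failure probability} is the maximum probability of failing, over all fixed sequences of at most $n$ operations that start from the empty set.
\end{definition}

Standard global rebuilding turns this into a per-operation guarantee for sequences of any length in which the set has at most $n$ keys~\cite[Section~2]{Kus22}.

An \defn{index} is an insertion-only dictionary that numbers its keys $1,2,\dots$ in order of insertion. A lookup returns the key's number or \absent. An index gives a dictionary, since values and deletion flags can be kept in an array addressed by these numbers. The answers of an index do not depend on its random bits.

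\pparagraph{Cost models.}
Upper bounds are for the word RAM with $w\ge\log n$. It has the usual arithmetic, Boolean, and shift instructions, and it can draw a random word in one step. Arithmetic on $O(w)$ bits takes constant time. As usual, the word constants needed by fusion trees are given.

The lower bound is for the cell-probe model. All state is kept in $S\ge2$ cells of $w$ bits, and a step is an access to one cell. A randomized dictionary is an arbitrary distribution over deterministic ones. In particular, fully random hash functions are free.

\pparagraph{Building blocks.}
We use three known results.

\begin{fact}[P\u{a}tra\c{s}cu and Thorup~\cite{PT14}]\label{fact:fusion}
A dynamic set of $m$ word-sized keys, with word-sized values, can be maintained deterministically in $O(m)$ words and $O(1+\log m/\log w)$ time per operation.
\end{fact}

\begin{fact}[Kuszmaul~\cite{Kus22}]\label{fact:short}
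For every constant $\eps>0$, there is a dictionary for $n$ keys and values of $\Theta(\log n)$ bits that uses $O(n)$ words and $O(n)$ initialization time and always answers correctly. On any fixed sequence, each operation takes constant time except with probability $O(n^{-n^{1-\eps}})$.
\end{fact}

\begin{fact}[Dietzfelbinger~\cite{Die96}]\label{fact:pair}
If $a,b$ are uniform in $\{0,\dots,2^{i+j}-1\}$, then $x\mapsto\lfloor((ax+b)\bmod 2^{i+j})/2^i\rfloor$ is a pairwise independent function from $i$ bits to $j$ bits.
\end{fact}

\section{Results}

Our main result is a hash table for every word length.

\begin{theorem}\label{thm:upper}
For every constant $C$, and all $n$ and $w\ge\log n$, the mending table is a word-RAM dictionary for $w$-bit keys with the following guarantees.
\begin{itemize}
\item \textbf{Space:} it uses $O(n)$ words and is initialized in $O(n)$ time.
\item \textbf{Time:} its time bound is a constant that depends only on $C$.
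\item \textbf{Reliability:} it always answers correctly, and its failure probability is at most $2^{-w^C}$.
\end{itemize}
\end{theorem}

Taking $C=2$ gives failure probability at most $n^{-\log n}$ for every $w$, which refutes the second part of the conjecture. For long keys, no superpolynomial function can replace $w^C$.

\begin{theorem}\label{thm:lower}
For every $t$ there is a constant $C$ such that the following holds whenever $w\ge C\log S$ and $n\ge w^C$. Every randomized cell-probe dictionary for $w$-bit keys with $S$ cells and time bound $t$ has failure probability at least $2^{-w^C}$.
\end{theorem}

For $S=\poly(n)$, this covers $\omega(\log n)\le w\le n^{o(1)}$. Both ends of the range are needed, by Facts~\ref{fact:short} and~\ref{fact:fusion}. The two theorems match up to the constant $C$. We do not determine how the best $C$ grows with $t$.

Our last result describes what is possible without adapting. Part (a) refutes the first part of the conjecture. Part (b) shows that fixed fingerprints cannot give Theorem~\ref{thm:upper}.

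\begin{proposition}\label{prop:fixed}
Let $w=\omega(\log n)$.
\begin{enumerate}
\item[(a)] There is a family of hash functions from $w$-bit keys to $[n^3]$, with $O(1)$-word descriptions and constant evaluation time, under which any fixed set of $n$ keys has maximum load at most $\log n$ with probability $1-n^{-\omega(1)}$.
\item[(b)] Suppose that a fixed program evaluates a hash function into $[\poly(n)]$ with $O(1)$ probes to a random seed of $\poly(n)$ words. Then some fixed set of $n$ keys is mapped to a single value with probability at least $2^{-O(w)}$.
\end{enumerate}
\end{proposition}

\section{Mending Tables: Defining Fingerprints}\label{sec:define}

We reduce an index for $\ell$-bit keys, where $\ell=O(w)$, to an \defn{inner index} whose keys are shorter by a factor of about $\sqrt{w/\log n}$. Two such reductions bring the keys down to $O(\log n)$ bits.

This section describes the fingerprints and bounds the number of expensive repairs. Section~\ref{sec:implement} makes the operations run in constant time. In both sections $C$ is a fixed positive integer. We assume that $n\ge w^{C'}$ for a sufficiently large constant $C'$, so that $\poly(w)$ terms in the space and initialization time are $O(n)$.

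\subsection{Codewords and Masks}

Let $\rho$ be the least power of two with $\rho^2\ge w/\log n$. Let $g$ be the least power of two with $g\ge80\ln n$, and put $N=g\rho$. Then
\begin{equation}\label{eq:slack}
N\rho=O(w).
\end{equation}
Pad the keys so that $\ell\ge N$.

We encode each key $x$ by an error-correcting code $E$ (Lemma~\ref{lem:code}). The length of $E(x)$ is a power of two between $\ell$ and $O(\ell)$, and distinct codewords differ in at least a $1/20$ fraction of their bits. We cut $E(x)$ into $N$ equal \defn{blocks} and arrange them, row by row, in a grid with $g$ columns and with rows $0,\dots,\rho-1$.

A \defn{mask} selects one block from each column. In a random mask these choices are uniform and independent.

\begin{lemma}\label{lem:mask}
For $x\ne x'$, the probability that $E(x)$ and $E(x')$ agree on all blocks of a random mask is at most $n^{-4}$.
\end{lemma}

\begin{proof}
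Let $\delta_j$ be the fraction of blocks in column $j$ on which the codewords differ. At least $N/20$ blocks differ, so $\sum_j\delta_j\ge g/20$. The probability is $\prod_j(1-\delta_j)\le\exp(-g/20)\le n^{-4}$.
\end{proof}

At initialization we draw $\lceil(n+1)/w\rceil$ independent random masks. Each takes $O(g)=O(w)$ time, for a total of $O(n)$.

\subsection{The Tree of Extensions}

Extensions are recorded in a rooted tree. Nodes are numbered $0,1,\dots$ as they are created, and node $i$ uses mask $\lfloor i/w\rfloor$. Thus each mask serves at most $w$ nodes.

A node $v$ at depth $d$ \defn{reads} the blocks of its mask and all blocks of row $d$. The \defn{fingerprint} $p_v(x)$ is the content of these $2g$ blocks of $E(x)$. It has $O(\ell/\rho)$ bits.

The children of $v$ are labeled by distinct fingerprints. The root \defn{contains} every key. The child of $v$ with label $p$ contains the keys $x$ in $v$ that have $p_v(x)=p$. The \defn{home} of $x$ is the deepest node that contains it.

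A pair $(v,p)$ is a \defn{slot}. A slot is empty, or holds one key with its number, or points to the child of $v$ with label $p$. The nonempty slots are the keys of the inner index, and their contents are kept in an array.

Some nodes are \defn{marked}. A separate structure, the \defn{locator}, speeds up the search for a home among the marked nodes. Marking a node requires a new locator, and we call the construction of that locator a \defn{repair}. Keys that arrive during a repair are placed for good in a \defn{stash}, which is implemented by Fact~\ref{fact:fusion}.

\begin{invariant}\label{inv}
The root is marked, and so is every node that has a child. Every inserted key $x$ is either in the stash or in slot $(v,p_v(x))$, where $v$ is its home.
\end{invariant}

\pparagraph{Lookups.}
We check the stash and the slot of $x$ at its home.

\pparagraph{Insertions.}
Let $x$ be a new key. If a repair is running, we put $x$ in the stash and advance the repair by one step. Otherwise, let $v$ be the home of $x$. Slot $(v,p_v(x))$ is not a pointer, so there are three cases.
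\begin{enumerate}
\item \textbf{The slot is empty.} Store $x$ in it.
\item \textbf{The slot holds a key and $v$ is unmarked.} Put $x$ in the stash and start a repair. The last step of the repair marks $v$ and installs the new locator.
\item \textbf{The slot holds a key $x'$ and $v$ is marked.} Create an unmarked child $u$ with label $p_v(x)$. Move $x'$ to slot $(u,p_u(x'))$, and make its old slot point to $u$. Then insert $x$ at its new home $u$, using case 1 or case 2.
\end{enumerate}

These rules preserve Invariant~\ref{inv}, because in case 3 the only key in a slot whose home changes is $x'$. An insertion creates at most one node and two slots. The tree does not change during a repair, so the old locator remains valid until it is replaced.

\begin{observation}\label{obs:depth}
Every node has depth less than $\rho$.
\end{observation}

\begin{proof}
Two keys that lie in a node of depth $\rho-1$ and have the same fingerprint there agree on every row. They are therefore equal, and the node never gets a child.
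\end{proof}

\subsection{Bounding the Repairs}

One unlucky mask can cause $\Theta(n)$ collisions. However, only the first collision at each node starts a repair.

\begin{lemma}\label{lem:repairs}
On any fixed sequence of $n$ operations, there are fewer than $w^{C+1}$ repairs, except with probability $2^{-w^C}$.
\end{lemma}

\begin{proof}
Call a mask \emph{bad} if the codewords of two distinct keys inserted by the sequence agree on all of its blocks. The sequence is fixed, so the masks are bad independently. Each is bad with probability at most $n^{-2}$, by Lemma~\ref{lem:mask}. There are at most $n$ masks. Hence the probability that at least $w^C$ are bad is at most $(n\cdot n^{-2})^{w^C}\le2^{-w^C}$.

A node starts at most one repair, and only if its mask is bad. Each mask serves at most $w$ nodes.
\end{proof}

If the number of repairs ever reaches $w^{C+1}$, we abandon the tree and answer lookups by scanning a list of the inserted keys. So the tree always has $\poly(w)$ marked nodes.

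\section{Mending Tables: Implementing Fingerprints}\label{sec:implement}

It remains to find the home of a key in constant time. The tree can have depth $\rho-1$, so we cannot walk down it one node at a time.

\pparagraph{Word operations.}
Appendix~\ref{app} shows how to compute $E(x)$ and $p_v(x)$ in constant time. It also provides a search among subcubes, where a \defn{subcube} is the set of strings that have prescribed bits in prescribed positions. This search is the reason for sampling blocks: membership in a node is a subcube condition on the codeword.

\subsection{Skipping Extensions}

By Invariant~\ref{inv}, the marked nodes form a subtree that contains the root. For a marked node $v$, let $T_v$ be the set of its marked descendants, including $v$. Put $b=\lceil w^{1/9}\rceil$.

Fix a marked node $u$. Call $v\in T_u$ \defn{heavy for $u$} if $|T_v|>|T_u|/b$. The heavy nodes form a tree rooted at $u$. This tree has fewer than $b$ leaves, since the sets $T_v$ of its leaves are disjoint.

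\begin{lemma}\label{lem:jump}
In $\poly(w)$ time we can build a structure that, given a key $x$ in $u$, finds in constant time the deepest node that is heavy for $u$ and contains $x$.
\end{lemma}

\begin{proof}
We first find a path that contains the answer, and then find the answer on that path.

\pparagraph{Finding the path.}
For each pair of heavy siblings, choose a bit position of the codeword at which their labels differ. All keys in one sibling have a $0$ there, and all keys in the other have a $1$. There are no more such pairs than pairs of leaves, so fewer than $b^2$ positions are chosen.

For a heavy node $v$, define a subcube $Q_v$ as follows. For each node $v'$ on the path from $u$ to $v$, and each heavy sibling of $v'$, require the bit chosen for that pair to have the value it has in $v'$. Then:
\begin{itemize}
\item $Q_v$ contains the codeword of every key in $v$;
\item the subcube of a child lies inside that of its parent;
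\item the subcubes of siblings are disjoint.
\end{itemize}
So the heavy nodes $v$ with $E(x)\in Q_v$ form a path starting at $u$, and this path includes every heavy node that contains $x$. Let $\lambda$ be its last node.

Only nodes with a heavy sibling add constraints, so there are at most $2b$ distinct subcubes. Associate each one with the deepest heavy node that has it, and list them in order of that node's depth. The last subcube in the list that contains $E(x)$ identifies $\lambda$.

By Lemma~\ref{lem:word}(3), we can gather the chosen bits of $E(x)$ into a string of $O(b^8)$ bits. Since $2b\cdot O(b^8)=O(w)$, Lemma~\ref{lem:word}(4) finds $\lambda$ in constant time.

\pparagraph{Finding the answer.}
For each heavy node $\lambda$ we store the codeword of one key $x_\lambda$ that it contains, such as the key that created it. Compute the $N$-bit string $z$ that records the blocks on which $E(x)$ and $E(x_\lambda)$ differ, using Lemma~\ref{lem:word}(2).

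A node $v$ on the path from $u$ to $\lambda$ contains $x_\lambda$. It therefore contains $x$ if and only if $z$ is zero on all blocks read by proper ancestors of $v$. This is a subcube condition on $z$. By Observation~\ref{obs:depth}, the path gives at most $\rho$ such conditions. By~\eqref{eq:slack} and Lemma~\ref{lem:word}(4), we find the last one that holds in constant time.

All of the lists and multipliers depend only on the $\poly(w)$ marked nodes, and they can be computed in $\poly(w)$ time.
\end{proof}

The locator is an array that holds this structure for every marked node. A repair builds a new array in unused memory, in $\poly(w)$ steps, and installs it by changing one pointer.

\begin{lemma}\label{lem:home}
The home of a key $x$ can be found with $O(1)$ steps and $O(1)$ lookups in the inner index.
\end{lemma}

\begin{proof}
Start with $u$ equal to the root. Use Lemma~\ref{lem:jump} to find the deepest node $v$ that is heavy for $u$ and contains $x$, and examine slot $(v,p_v(x))$.

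If the slot is not a pointer, then $v$ is the home. If it points to an unmarked node, then that node has no children and is the home. Otherwise it points to a marked node $u'$ that contains $x$, and we repeat from $u'$.

By the choice of $v$, the node $u'$ is not heavy for $u$. Hence $|T_{u'}|\le|T_u|/b$. There are at most $w^{C+1}$ marked nodes, so we repeat $O(C)$ times.
\end{proof}

\subsection{Performance}

\begin{lemma}\label{lem:reduce}
An index for $\ell$-bit keys can be implemented with $O(n)$ words, $O(n)$ initialization time, and an inner index for keys of $O(\ell/\rho+\log n)$ bits. It always answers correctly. Except with probability $2^{-w^C}$, each of $n$ operations uses $O(1)$ steps and $O(1)$ inner operations.
\end{lemma}

\begin{proof}
A slot is named by a node number and a fingerprint. This takes $O(\ell/\rho+\log n)$ bits, even after padding the keys to $N$ bits. There are $O(n)$ nodes and slots, and all the locators together occupy $\poly(w)$ words.

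Suppose that there are fewer than $w^{C+1}$ repairs, as in Lemma~\ref{lem:repairs}. Every key in the stash either starts a repair or advances one. So the stash holds $\poly(w)$ keys, and by Fact~\ref{fact:fusion} it works in constant time. Lemma~\ref{lem:home} bounds the remaining work.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $n$ is less than a sufficiently large constant power of $w$, use Fact~\ref{fact:fusion}.

Otherwise, apply Lemma~\ref{lem:reduce} twice, with $C+1$ in place of $C$. The first application reduces the key length from $w$ to $O(\rho\log n)$. The second reduces it to $O(\log n)$. Implement the last index by Fact~\ref{fact:short} with $\eps=1/2$. Each layer is sized for the $O(n)$ operations that it receives.

The layers use independent random bits. The operations sent to a layer depend only on the input sequence and on the random bits of the layers above it, because the answers of an index are determined by its input. So each layer faces a sequence that is independent of its own random bits. The total failure probability is at most
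\[
2\cdot2^{-w^{C+1}}+O(n\cdot n^{-\sqrt n})\le2^{-w^C}.\qedhere
\]
\end{proof}

\section{A Lower Bound on Failure Probability}

We prove Theorem~\ref{thm:lower} by showing that every fixed choice of random bits is defeated by a short sequence.

\begin{lemma}\label{lem:det}
For every $t$ there is a constant $C_0$ such that the following holds whenever $w\ge C_0\log S$. Every deterministic cell-probe dictionary with $S$ cells and time bound $t$ fails on some sequence of at most $w^{C_0}$ insertions followed by one lookup.
\end{lemma}

The memory here may be superpolynomial in the number of keys inserted. So a lower bound for linear-space dictionaries, such as that of~\cite{YZ26}, is not enough for our purpose.

Like the attack on adaptive filters in~\cite{Broom}, our attack proceeds in rounds and keeps only keys that caused trouble earlier. In our case these are keys with colliding fingerprints. We first extract fingerprints from an arbitrary dictionary. We then show that $t$ probes cannot serve the fingerprints of all the rounds.

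\subsection{Notation and the Attack}

Fix $t\ge1$. In the proof of Lemma~\ref{lem:det}, constants may depend on $t$, and $o(1)$ refers to $w\to\infty$. Taking $C_0$ large makes $w$ large.

Suppose that a dictionary fails on none of the sequences in the lemma. Then each insertion writes at most $t$ cells, and every lookup after the insertions is correct. We will also run lookups on memories that the dictionary never produces. By truncating and padding, we may assume that a lookup makes exactly $t$ probes on every memory.

Set
\[
h=6t+5,\qquad r=h^t,\qquad \eps=\frac1{22r},\qquad J=\frac t\eps,\qquad y=w^{8rJ}.
\]
The attack has $r$ \defn{rounds}, each with $J$ \defn{batches} of insertions. The $e$th batch overall has size
\[
m_e=y^{3t+1}\,w^{8(rJ-e)}\qquad(1\le e\le rJ).
\]
The numbers of keys inserted and of cells written are both at most $y^{3t+2}=\poly(w)$.

For $0\le d\le t$, divide the rounds into consecutive \defn{intervals of depth $d$}, each of length $h^{t-d}$. For $i<r$, let $d(i)$ be the largest depth at which rounds $i$ and $i+1$ lie in the same interval.

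Round $i$ draws its keys from a distribution $\mu_i$, the \defn{pool}. The first pool is uniform on all keys. We write $\mu_i(\varphi)$ for the expectation of a function $\varphi$ under $\mu_i$. On a given memory, the \defn{frequency} of the $d$th probe of $x$ is the probability that a key from the pool makes its $d$th probe to the same cell.

\pparagraph{A batch.}
Consider a batch of size $m$, and let $M^-$ be the memory before it. A \defn{patch} $\pi$ assigns new contents to at most $m/w^2$ cells. Applying it to $M^-$ gives a memory $M_\pi$. The number of patches is at most
\[
(S2^w+1)^{m/w^2}=2^{o(m)}.
\]
Let $L_\pi(x)$ be the set of cells that the lookup of $x$ on $M_\pi$ reaches by probes of frequency at most $1/(w^2m)$. For every cell $\alpha$,
\begin{equation}\label{eq:light}
\Pr_{x\sim\mu_i}[\alpha\in L_\pi(x)]\le\frac t{w^2m}.
\end{equation}

The adversary draws $x_1,\dots,x_m$ independently from the pool and inserts them, skipping keys that are already present. Let $W$ be the set of cells written. A patch $\pi$ \defn{covers} the cells of $\bigcup_jL_\pi(x_j)$. While some patch covers more than $\eps m$ cells of $W$ that no selected patch covers, the adversary selects such a patch. Since $|W|\le tm$, at most $J$ patches are selected.

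\pparagraph{A round.}
After the $J$ batches of round $i$, define the \defn{fingerprint} $\Lambda_i(x)$ as the union of $L_\pi(x)$ over all patches selected in the round. It has at most $F=J^2t$ cells. By~\eqref{eq:light},
\begin{equation}\label{eq:spread}
\Pr_{x\sim\mu_i}[\alpha\in\Lambda_i(x)]\le y^{-(3t+1)}\qquad\text{for every cell }\alpha.
\end{equation}
Partition all keys into \defn{$i$-classes} according to $(\Lambda_1(x),\dots,\Lambda_i(x))$.

If $i<r$, the round ends by \defn{resampling} the pool. The adversary draws $y^{3d(i)+1}$ fresh independent keys from $\mu_i$. The pool $\mu_{i+1}$ is the average of the uniform distributions on their $i$-classes.

Thus $\mu_i$ is constant on each $(i-1)$-class, and hence on each $i$-class. The supports of the pools are nested.

\begin{observation}\label{obs:pool}
With probability $1-o(1)$, every pool gives every key probability at most $2^{-w/2}$.
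\end{observation}

\begin{proof}
An $(i-1)$-class splits into at most $(S+1)^F$ classes. So the probability that a key drawn from $\mu_i$ has an $i$-class smaller than a $2^{-\sqrt w}(S+1)^{-F}$ fraction of its $(i-1)$-class is at most $2^{-\sqrt w}$. There are $\poly(w)$ draws. With probability $1-o(1)$, every sampled class therefore has at least $2^{w-r\sqrt w}(S+1)^{-rF}$ keys. This is at least $2^{w/2}$ when $C_0$ is large.
\end{proof}

\subsection{Analysis}

Let $M$ be the memory at the end of the attack. Let $\miss_i(x)=1$ if the lookup of $x$ on $M$ probes no cell of $\Lambda_i(x)$, and let $\miss_i(x)=0$ otherwise.

\pparagraph{Lookups must visit their fingerprints.}
A patch is too small to tell the keys of a batch from the rest of the pool. This forces typical keys of the pool to probe their fingerprints.

\begin{lemma}\label{lem:hit}
With probability $1-o(1)$, we have $\mu_i(\miss_i)\le11\eps$ in every round $i$.
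\end{lemma}

\begin{proof}
We first record three properties of the samples. Fix a batch of size $m$ and condition on the history before it. For patches $\pi,\pi_1,\dots,\pi_k$ with $k\le J$, make the following definitions.
\begin{itemize}
\item $X$ is the set of keys $x$ whose lookup on $M_\pi$ returns \absent\ and probes only cells of the patch $\pi$ and of $L_\pi(x)$.
\item $Y$ is the set of keys $x$ for which $L_\pi(x)$ meets $\bigcup_lL_{\pi_l}(x)$.
\item An index $j$ is \emph{isolated} if $L_\pi(x_j)\cup\bigcup_lL_{\pi_l}(x_j)$ is disjoint from the corresponding set of every other index.
\end{itemize}
By Hoeffding's inequality, the fractions of samples in $X$ and in $Y$ are within $\eps$ of their probabilities, except with probability $\exp(-\Omega(m))$.

By~\eqref{eq:light}, given the earlier samples, the set of index $j$ meets an earlier set with probability $O(1/w^2)$. So at most $2\eps m$ sets meet an earlier one, except with probability $\exp(-\Omega(m))$. The same holds for later sets, by symmetry. Thus all but $4\eps m$ indices are isolated.

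There are only $2^{o(m)}$ tuples of patches. With probability $1-o(1)$, these properties hold for all tuples in all batches, and so does Observation~\ref{obs:pool}. Assume that they do, and fix a round.

\pparagraph{Choosing a batch.}
The ranges $(1/(w^4m_e),\,w^4/m_e]$ of the round's $J$ batches are disjoint, and a lookup makes $t$ probes. So for some batch, a key from the pool has a probe on $M$ with frequency in that range with probability at most $t/J=\eps$. Fix this batch, with size $m$, written cells $W$, and selected patches $\pi_1,\dots,\pi_k$.

Call a probe on $M$ \emph{frequent} if its frequency exceeds $w^4/m$, and \emph{rare} if its frequency is at most $1/(w^4m)$. Let $\pi$ copy from $M$ all cells reached by frequent probes and all cells written after the batch. These number at most $tm/w^4+2tm/w^8\le m/w^2$, so $\pi$ is a patch. The memories $M$ and $M_\pi$ differ only in cells of $W$ outside the patch.

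\pparagraph{Ordinary keys.}
Call $x$ \emph{ordinary} if its lookup on $M$ satisfies the following conditions.
\begin{enumerate}
\item Every probe is frequent or rare.
\item No rare probe goes to $W$.
\item If the $d$th probe is rare, its cell receives the $d$th probe on $M_\pi$ with probability at most $1/(w^2m)$.
\item The answer is \absent.
\end{enumerate}
Condition 1 fails with probability at most $\eps$. For each $d$, conditions 2 and 3 exclude at most $tm+w^2m$ cells, and each of these receives a rare $d$th probe with probability at most $1/(w^4m)$. So these conditions fail with probability $o(1)$. By Observation~\ref{obs:pool}, so does condition 4.

Hence a key is ordinary with probability at least $1-2\eps$. An ordinary key has the same lookup on $M$ and on $M_\pi$, and it belongs to $X$.

\pparagraph{Inserted keys.}
It follows that at least $(1-3\eps)m$ samples $x_j$ belong to $X$. Such a key is reported \absent\ on $M_\pi$ and \present\ on $M$. Its lookup on $M_\pi$ must therefore read a cell $\alpha_j$ in which the two memories differ. This cell lies in $W$ and outside the patch, so $\alpha_j\in W\cap L_\pi(x_j)$.

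At least $(1-7\eps)m$ of these indices are isolated, and their cells $\alpha_j$ are distinct. By the stopping rule for selecting patches, all but $\eps m$ of these cells are covered by some $\pi_l$. Isolation then gives $\alpha_j\in L_{\pi_l}(x_j)$, so $x_j\in Y$.

Thus at least $(1-8\eps)m$ samples lie in $Y$, and $Y$ has probability at least $1-9\eps$. Every ordinary key in $Y$ probes a cell of its fingerprint on $M$.
\end{proof}

\pparagraph{Compressing the memory.}
Only $\poly(w)$ cells are ever written, so we can shorten the addresses. Let $\chi:[S]\to[y^h]$ be a uniformly random function, independent of the attack. We call $\chi(\alpha)$ the \defn{bin} of cell $\alpha$.

With probability at least $1-1/y$, the written cells have distinct bins. In that case, let the \defn{content} of a bin be the address and final value of the written cell in it, or a blank if there is none. A probe to $\alpha$ can be answered from the content of its bin, because the initial memory is fixed.

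Define
\[
\mathrm{load}_i(\beta)=\sum_{\alpha:\chi(\alpha)=\beta}\ \Pr_{x\sim\mu_i}[\alpha\in\Lambda_i(x)].
\]
By~\eqref{eq:spread}, the expectation over $\chi$ of $\sum_\beta\mathrm{load}_i(\beta)^2$ is at most $Fy^{-(3t+1)}+F^2y^{-h}$. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:load}
\sum_\beta\mathrm{load}_i(\beta)^2\le w\,y^{-(3t+1)}\qquad\text{for every round }i.
\end{equation}

\pparagraph{Publishing one probe at a time.}
We will find a round and a small set of bins such that the keys whose probes stay in these bins are spread evenly over the classes. Few of these keys can visit their fingerprints, which will contradict Lemma~\ref{lem:hit}.

We handle one probe at each depth. The obstacle is that a class may send much of its next probe to a few bins. But then resampling shrinks the set of bins that such keys use, and this can happen fewer than $h$ times.

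A \defn{script of depth $d$} is a list of $d$ entries. The $j$th entry consists of a number in $[h]$, a \defn{page} of at most $2y^{3j}$ bins, and claimed contents for those bins. There are $2^{O(wy^{3d})}$ scripts of depth $d$.

A script determines an interval $I$ of depth $d$, and a nonnegative weight function $\varphi_i$ on the keys for each round $i\in I$. For the empty script, $I$ consists of all rounds and $\varphi_i=1$. We define the others recursively.

Take a script of depth $d<t$. Answer the $j$th probe of $x$, for $j\le d$, from the claimed contents of the $j$th page, treating bins outside the page as blank. Let $f(x)$ be the bin of the next probe. Split $I$ into its subintervals $I_1,\dots,I_h$ of depth $d+1$, and put
\[
P_s=\max\{1,\ y^{h-s+1}/y^{3d+3}\}\qquad(1\le s\le h).
\]
For $i\in I_s$, an $i$-class is \defn{linked} to a bin $\beta$ if $P_s>1$ and the average of $\varphi_i(x)\cdot[f(x)=\beta]$ over the class exceeds $1/(w^2P_s)$. A key $x$ is \defn{caught} in round $i$ if its $i$-class is linked to $f(x)$.

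Let $A_1$ be the set of all bins. For $s<h$, let $A_{s+1}$ be the set of bins that are linked, in some round $i\in I_s$, to an $i$-class containing one of the classes sampled at the end of $I_s$.

For rounds $i\in I_s\cup\dots\cup I_h$, define
\[
\psi^s_i(x)=\varphi_i(x)\cdot[f(x)\in A_s]\cdot[x\text{ is not caught in any round }i'\le i\text{ of }I_s].
\]
Appending an entry with number $s$ and page $B$ gives a script with interval $I_s$ and weights
\begin{equation}\label{eq:extend}
\varphi'_i(x)=P_s\cdot\psi^s_i(x)\cdot[f(x)\in B].
\end{equation}

By induction, all of these weights are pointwise nonincreasing in $i$. Also, the weights for round $i$ are determined by the script, by $\chi$, and by the history before the resampling in round $i$.

\begin{lemma}\label{lem:stable}
With probability $1-o(1)$, the following holds for every script of depth $d<t$, every $s$, and every round $i$, other than the last round of $I$, for which $\psi^s_i$ is defined. If $\psi^s_i$ has average at most $2^d$ on every $i$-class, then
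\[
\mu_{i+1}(\psi^s_{i+1})\le\mu_i(\psi^s_i)+1/w.
\]
\end{lemma}

\begin{proof}
Condition on $\chi$ and on the history before the resampling. Since $d(i)\ge d$, the quantity $\mu_{i+1}(\psi^s_i)$ is an average of at least $y^{3d+1}$ independent class averages. Each lies in $[0,2^d]$ and has mean $\mu_i(\psi^s_i)$.

By Hoeffding's inequality, an excess of $1/w$ has probability $\exp(-\Omega(y^{3d+1}/w^2))$. As $y\ge w^8$, we can take a union bound over the $2^{O(wy^{3d})}$ scripts and the $O(1)$ choices of $d$, $s$, and $i$. Finally, $\psi^s_{i+1}\le\psi^s_i$.
\end{proof}

Fix an outcome in which the written cells have distinct bins, inequality~\eqref{eq:load} holds, and the conclusions of Lemmas~\ref{lem:hit} and~\ref{lem:stable} hold.

Call a script of depth $d$ \defn{good} if its claimed contents are the true ones and each $\varphi_i$ has average at most $2^d$ on every $i$-class. If $z$ is the last round of its interval $I$, its \defn{score} is
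\[
\mu_z(\varphi_z)-\sum_{i\in I}\mu_i(\varphi_i\cdot\miss_i).
\]
The empty script is good, and its score is at least $1-11\eps r=1/2$.

\begin{lemma}\label{lem:step}
A good script of depth $d<t$ and score $V$ extends to a good script of depth $d+1$ and score at least $V/h-r/w$.
\end{lemma}

\begin{proof}
\emph{The sets $A_s$ shrink.} If $P_s=1$, there are no links in $I_s$, and $A_{s+1}$ is empty. Otherwise, goodness implies that a class is linked to at most $2^dw^2P_s$ bins. For $s<h$, exactly $y^{3d+1}$ draws are made at the end of $I_s$. Hence
\[
|A_{s+1}|\le r\cdot y^{3d+1}\cdot2^dw^2P_s=r2^dw^2\,y^{h-s-1}\le y^{h-s}.
\]
It follows that $|A_s|\le P_s\,y^{3d+3}$ for every $s$.

\pparagraph{Choosing $s$.}
Let $x$ be in the support of $\mu_z$. Let $I_s$ be the first subinterval in which $x$ is never caught. It exists because $P_h=1$.

We claim that $f(x)\in A_s$. This is clear for $s=1$. For $s>1$, the key $x$ was caught in $I_{s-1}$. Since the supports are nested, it also lies in a class sampled at the end of $I_{s-1}$. The claim now follows from the definition of $A_s$.

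Therefore $\varphi_z\le\sum_s\psi^s_z$ on the support of $\mu_z$. Let $z_s$ be the last round of $I_s$. Since $\psi^s_i\le\varphi_i$, Lemma~\ref{lem:stable} applies and gives $\mu_z(\psi^s_z)\le\mu_{z_s}(\psi^s_{z_s})+r/w$. Hence
\[
\sum_{s=1}^h\Bigl(\mu_{z_s}(\psi^s_{z_s})-\sum_{i\in I_s}\mu_i(\psi^s_i\cdot\miss_i)\Bigr)\ge V-hr/w.
\]
Fix an $s$ whose term is at least $V/h-r/w$.

\pparagraph{Choosing the page.}
If $P_s=1$, take $B=A_s$. Otherwise, assign each bin of $A_s$ independently and uniformly to one of $P_s$ pages.

Fix a page, a round $i\in I_s$, and an $i$-class. The class average of~\eqref{eq:extend} is a sum of independent terms, one for each bin, with total mean at most $2^d$. A bin linked to the class contributes zero, because the keys that use it are caught. Any other bin contributes at most $1/w^2$. By a Chernoff bound, the average exceeds $2^{d+1}$ with probability at most $\exp(-w^2/3)$.

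There are at most $2^w$ classes in each round, and there are $\poly(w)$ pages. Another Chernoff bound controls the page sizes. So for some assignment, every page has at most $2y^{3d+3}$ bins and, with its true contents, gives a good script. By linearity, the average score of these $P_s$ scripts equals the term that we fixed for $s$. Take the best one.
\end{proof}

\pparagraph{Completing the proof.}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Apply Lemma~\ref{lem:step} $t$ times. We obtain a good script whose interval is a single round $i$, and whose score is
\[
\mu_i\bigl(\varphi_i\cdot(1-\miss_i)\bigr)\ge\frac1{2r}-o(1).
\]
Let $B^*$ be the union of its pages, so that $|B^*|=O(y^{3t})$.

Suppose that $\varphi_i(x)>0$. The claimed contents are true, so induction on~\eqref{eq:extend} shows that all $t$ probes of $x$ on $M$ have bins in $B^*$. If also $\miss_i(x)=0$, then some cell of $\Lambda_i(x)$ has its bin in $B^*$. This last condition depends only on the $i$-class of $x$. By goodness, the Cauchy--Schwarz inequality, and~\eqref{eq:load}, the score is at most
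\[
2^t\sum_{\beta\in B^*}\mathrm{load}_i(\beta)\le2^t\sqrt{|B^*|\,w\,y^{-(3t+1)}}=O\bigl(\sqrt{w/y}\bigr)=o(1).
\]
This is a contradiction, since $r$ is a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $C=C_0+2$. There are at most $2^{w(w^{C_0}+2)}\le2^{w^C}$ sequences of the form in Lemma~\ref{lem:det}, and each has at most $n$ operations. Every deterministic dictionary in the distribution fails on at least one of them. So one fixed sequence causes failure with probability at least $2^{-w^C}$.
\end{proof}

\subsection{Fixed Hash Functions}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
(a) Let $k=\lfloor\min\{(w/\log n)^{1/3},\log n\}\rfloor=\omega(1)$ and $\ell=(k+2)\lceil\log n\rceil$. Use Fact~\ref{fact:pair} to map each key to an $\ell$-bit value $u$. This map is injective on the given set except with probability $n^{-k}$.

Fix a prime $p$ between $2^\ell$ and $2^{\ell+1}$. Let $P$ be an integer polynomial of degree less than $k$, with independent uniform coefficients in $\{0,\dots,p-1\}$. Store $P(Z)$ for $Z=2^{(k+1)(\ell+1)}$. This number has $O(k^3\log n)=O(w)$ bits. Since $0\le P(u)<p^k<Z-u$, we have
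\[
P(u)=P(Z)\bmod(Z-u).
\]
So the hash value $(P(u)\bmod p)\bmod n^3$ takes constant time to compute. The values for distinct $u$ are $k$-wise independent, and each outcome has probability at most $2/n^3$. The probability that some $k$ keys share a value is therefore at most $n^{-k}+n^k(2/n^3)^{k-1}=n^{-\Omega(k)}$.

(b) A \emph{transcript} lists the addresses probed, the words read, and the output. There are $2^{O(w)}$ transcripts. The set of keys consistent with a transcript depends only on the program.

For any one seed, the addresses determine the words read, so only $\poly(n)$ transcripts occur. One of them is shared by at least $2^w/\poly(n)\ge n$ keys. Hence some transcript with at least $n$ consistent keys agrees with the seed with probability $2^{-O(w)}$. When it does, those keys all collide.
\end{proof}

\section{Additional Related Work}

\subsection{Hash Tables and Deterministic Dictionaries}

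\pparagraph{Small failure probabilities.}
For $O(\log n)$-bit keys, tabulation hashing~\cite{PT12} gives failure probability $2^{-\mathrm{polylog}\,n}$, as explained in~\cite{Kus22}. The union bound that turns a sufficiently reliable hash table into a deterministic one also appears in~\cite{Kus22}.

\pparagraph{Deterministic lower bounds.}
Dietzfelbinger et al.~\cite{DKM94} and Sundar~\cite{Sun91} proved lower bounds for restricted hashing schemes. Yingchareonthawornchai and Zuzic~\cite{YZ26} proved an $\Omega(\log\log\log n)$ amortized cell-probe bound in linear space. Combined with the union bound, a linear-space impossibility result gives failure probability at least $2^{-O(nw)}$. For long keys, Theorem~\ref{thm:lower} removes the dependence on $n$.

\subsection{Sources of the Techniques}

\pparagraph{The upper bound.}
Extending fingerprints in response to collisions is taken from~\cite{Broom}. Giving each bucket its own hash function goes back to Fredman, Koml\'os, and Szemer\'edi~\cite{FKS84}. Kirsch, Mitzenmacher, and Wieder~\cite{KMW09} used a stash to reduce failure probability. Selecting bits of an error-correcting code is the basis of the deterministic dictionaries in~\cite{Mil98,HMP01}. The two-step search in Lemma~\ref{lem:jump} follows fusion trees~\cite{FW93} and the blind search of Ferragina and Grossi~\cite{FG99}.

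\pparagraph{The lower bound.}
Batches of geometrically decreasing size come from the chronogram method of Fredman and Saks~\cite{FS89}. Removing one probe at a time by publishing cells follows P\u{a}tra\c{s}cu and Thorup's work on predecessor search~\cite{PT06}.

\pparagraph{Fixed functions.}
Evaluating a polynomial with one division is a method of Bshouty; see~\cite{LZ08}. The counting in Proposition~\ref{prop:fixed}(b) is in the spirit of Siegel's lower bound~\cite{Sie04}.

\appendix
\section{Constant-Time Word Operations}\label{app}

Constant-time codes are due to Miltersen~\cite{Mil98}, and Belazzougui~\cite{Bel14} showed how to construct them efficiently. We include a construction for completeness.

\begin{lemma}\label{lem:code}
For all sufficiently large $\ell=O(w)$, one can construct in $\poly(w)$ time a code for $\ell$-bit strings with relative distance at least $1/20$ and constant encoding time. Its length is a power of two between $\ell$ and $O(\ell)$.
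\end{lemma}

\begin{proof}
Let $\sigma=\lceil\log\ell\rceil$ and $K=80\lceil\ell/(80\sigma)\rceil$. View the padded input as $K$ symbols of $\sigma$ bits. Separate the symbols by their positions modulo $80$, and concatenate the $80$ aligned results. This places them, in a fixed order $x_0,\dots,x_{K-1}$, in fields of $80\sigma$ bits.

Choose a prime $p$ with $3K<p\le6K$. For $1\le j<3K$, let $a_j\in\{1,\dots,p-1\}$ be the inverse of $j$ modulo $p$. One multiplication computes the $2K$ convolution values
\[
u_j=\sum_{i=0}^{K-1}a_{j-i}x_i\qquad(K\le j<3K).
\]
All convolution values are less than $6K^22^\sigma\le2^{4\sigma}$, so no carry crosses a field. Modulo $p$, the matrix $(a_{j-i})$ is a Cauchy matrix. Its $K\times K$ minors are therefore nonzero integers, and distinct inputs differ in more than $K$ of the values $u_j$.

Next, apply Fact~\ref{fact:pair} with $4\sigma$ input bits and $64\sigma$ output bits. By Hoeffding's inequality, two distinct inputs get outputs at distance less than $16\sigma$ with probability at most $\exp(-8\sigma)$. There are fewer than $2^{8\sigma}$ pairs, so some choice of $a,b$ separates them all. Exhaustive search finds it in $\poly(w)$ time. Its intermediate values fit in $80\sigma$ bits, so it can be applied to all fields at once.

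The result has length $160K\sigma$ and distance at least $16K\sigma$. Padding it to a power of two at most doubles the length.
\end{proof}

\begin{lemma}\label{lem:word}
After $\poly(w)$ preprocessing, each of the following takes constant time.
\begin{enumerate}
\item \emph{Sampling.} Given a codeword and a mask, concatenate the $g$ selected blocks.
\item \emph{Comparison.} Given two codewords, output an $N$-bit string that records, in a fixed order, which blocks differ.
\item \emph{Gathering.} For $f$ fixed positions of a codeword, move their bits to distinct known positions of an $O(f^4)$-bit string.
\item \emph{Subcube search.} For a fixed list of $m$ subcubes of $\{0,1\}^f$ with $m(f+1)=O(w)$, find the last one that contains a given string.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the block length. Both $s$ and $N$ are powers of two.

(1) Zero the unselected blocks and multiply by $\sum_{j<\rho}2^{jgs}$. Each column has only one selected block, so there are no carries. Row $\rho-1$ of the product is the answer.

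(2) Let $D$ be the XOR of the codewords, and let $L$ have ones in the low $s-1$ bits of every block. The top bit of a block of $((D\mathbin{\mathrm{AND}}L)+L)\mathbin{\mathrm{OR}}D$ is one exactly when that block of $D$ is nonzero. Mask and shift these flags to positions $0,s,\dots,(N-1)s$.

Put $c=\min\{s,N\}$ and $G=Ns/c$, and multiply by $\sum_{j<c}2^{(c-1-j)G+j}$. Term $j$ uses only positions congruent to $j$ modulo $s$, so there are no carries. For $i<N/c$, it sends flag $jN/c+i$ to position $(c-1)G+is+j$. Whether $c=s$ or $c=N$, the offsets $is+j$ run through $0,\dots,N-1$. Extract these $N$ bits.

(3) This is the sketching step of fusion trees~\cite{FW93}.

(4) Use one multiplication to copy the input into $m$ fields of $f+1$ bits. In each field, XOR with the prescribed bits of the subcube and zero its free positions. A field is now zero exactly when its subcube contains the input. Subtract the result from the string that has only the top bit of each field set. A top bit survives exactly for the zero fields. The highest surviving top bit can be found in constant time~\cite{FW93}.
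\end{proof}

\end{document}
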